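# Direct Instanton Effects in Current-Current Correlators without Factorization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the small-instanton correction to the operator product expansion of two vector or axial currents without assuming factorization. One formula gives the coefficients of the leading operators with any number of quark fields. It holds for any number of colours and flavours, any mass matrix, and any flavour structure of the currents, including the singlet axial current. We also obtain the one-loop evolution of these operators, which changes the known results at leading logarithmic order. Even if factorization holds at the τ mass, the four- and six-quark corrections to the τ hadronic width are multiplied by 27/13 and 107/51. The four-quark correction to the $V-A$ correlator is expressed through bag parameters computed in lattice QCD.

## 1. Introduction

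Instantons of size $\rho\sim1/p$ correct the coefficient functions of the operator product expansion (OPE) by terms of order $(\Lambda/p)^b$ [1]. Here $b=(11N-2n_f)/3$, for $N$ colours and $n_f$ light flavours. For two vector or axial currents, the correction to the coefficient of the unit operator was obtained in refs. [2,3]. It is small, because it carries the product of the light quark masses. Each mass can be traded for a pair of quark fields [4], and this gives larger terms.

Balitsky, Beneke and Braun [5] computed the $2n_f$-quark term for massless quarks and flavour-changing currents. They wrote it as an integral over the instanton orientation and evaluated it by factorization. Nason and Palassini [6] computed the two-quark coefficient, and the four- and six-quark terms in the factorization approximation. These works leave four problems open.

1. The multi-quark terms that contain masses are known only in factorized form.
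2. The powers of $\log p^2$ are not known. Both papers note that factorization conflicts with the renormalization group, and ref. [5] treats the anomalous dimension as an adjustable parameter.
3. Flavour-diagonal axial currents are not covered. Their unit-operator term was found later [7].
4. The two papers obtain opposite signs for the correction to the τ width.

We solve these four problems. The second matters most, since the correction to the τ width vanishes without the logarithms, and its leading term depends on the anomalous dimensions.

Section 2 sets up the calculation. In section 3 we compute the current insertions and derive the general formula, eq. (3.12). In section 4 we average over orientations and renormalize the resulting operators. The results are collected in section 5 and applied in section 6. Section 7 contains our conclusions.

## 2. Instanton corrections to the coefficient functions

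We work in Euclidean space, with $\sigma_\mu=(-i\vec\tau,1)$, $\bar\sigma_\mu=\sigma_\mu^\dagger$, $x=x_\mu\sigma_\mu$ and $\bar x=x_\mu\bar\sigma_\mu$. The quark Lagrangian and the first current are

$$
\bar\psi\,\bar\sigma\!\cdot\! D\,\psi+\bar\chi\,\sigma\!\cdot\! D\,\chi+\bar\psi m\chi+\bar\chi m^\dagger\psi,\qquad
J_\mu=\bar\psi\bar\sigma_\mu A_L\psi+\bar\chi\sigma_\mu A_R\chi .
\tag{2.1}
$$

The flavour matrices $A_{L,R}$ are arbitrary. The second current $J'_\nu$ has matrices $B_{L,R}$. With $\Delta=x-y$ we write

$$
\int d^4\Delta\,e^{ip\Delta}\langle J_\mu(x)J'_\nu(y)\rangle=P^T_{\mu\nu}\Pi_T+P^L_{\mu\nu}\Pi_L,\qquad
P^L_{\mu\nu}=\delta_{\mu\nu}-P^T_{\mu\nu}=\frac{p_\mu p_\nu}{p^2}.
\tag{2.2}
$$

Take the instanton whose zero modes lie in $\chi$ and $\bar\psi$. The anomalous $U(1)$ symmetry fixes the chirality of every term it generates. The terms of lowest dimension contain $n_f-n$ factors of $m$ and $n$ pairs $\bar\chi\ldots\psi$, with $0\le n\le n_f$, and no derivatives or gluon fields. We call these the *leading terms*, and compute all of them at leading order in $\alpha_s$.

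We define the coefficients as in section 2 of ref. [6]. One inserts distant probe fields, evaluates the correlator in the instanton field, and subtracts the perturbative OPE evaluated in the same field. At fixed $\rho$ the subtraction is the expansion in powers of $1/p$. Each contribution below is a pure power plus a function that falls exponentially with $p\rho$, so only that function survives.

Let $x$ and $y$ be measured from the instanton centre $z$, and let $h_x=x^2+\rho^2$. In the regular gauge the potential is $(\bar x\sigma_\mu-x_\mu)/h_x$, and the scalar propagator is [8]

$$
G(x,y)=\frac{\rho^2+\bar xy}{4\pi^2\Delta^2\sqrt{h_xh_y}} .
\tag{2.3}
$$

We represent a spin-colour wave function by a $2\times2$ matrix $X$. Spin and colour matrices act on it as $(g_s\otimes g_c)X=g_sX\bar g_c$, where the bar is quaternion conjugation. The zero mode is then $\chi_0=\rho\,h_x^{-3/2}/\pi$ times the unit matrix. The non-zero-mode propagator $S=\langle\chi\bar\chi\rangle=-\bar\sigma\cdot D\,G$ is

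$$
S(x,y)=\frac1{4\pi^2\sqrt{h_xh_y}}\left[\frac{2\bar\Delta\otimes(\rho^2+\bar xy)}{\Delta^4}+\frac{\rho^2\,\bar\sigma_\lambda\otimes\bar\sigma_\lambda\Delta}{h_x\Delta^2}\right].
\tag{2.4}
$$

Also $\langle\psi(x)\bar\psi(y)\rangle=-S(y,x)^\dagger$. Since $(\sigma\cdot D)(\bar\sigma\cdot D)=D^2$, one mass insertion gives $\langle\psi\bar\chi\rangle=mG$.

The probes are fields $\chi$ and $\bar\psi$ at distant points $R$. Put $\phi(x)=\bar x/\sqrt{h_x}$ and $S_0(R)=\bar R/(2\pi^2R^4)$. For large $R$,

$$
S(R,x)\to S_0(R)\otimes\phi(R)\phi^\dagger(x),\qquad
\chi_0(R)\to[S_0(R)\otimes\phi(R)]\,w,\qquad w=2\pi\rho\,\mathbf 1 .
\tag{2.5}
$$

The factor $\phi(R)$ is the rotation to the singular gauge. After $S_0$ is amputated, the probes act as constant anticommuting fields $\bar\chi$ and $\psi$. These become the local operators of the OPE. Fields in the currents that are not contracted with each other are therefore replaced according to

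$$
\bar\chi(x)\to\bar\chi\,\phi^\dagger(x),\quad \psi(x)\to\phi(x)\psi,\quad \chi(x)\to\chi_0(x)\,a,\quad\bar\psi(x)\to\bar a\,\chi_0^\dagger(x).
\tag{2.6}
$$

There is one pair of Grassmann numbers $a,\bar a$ per flavour. They are integrated with

$$
\langle\Omega\rangle_0=\int da\,d\bar a\;\Omega\,\exp\left(\bar\xi a+\bar a\zeta-\bar a m a\right),\qquad \bar\xi=\bar\chi w,\quad \zeta=-w^\dagger\psi .
\tag{2.7}
$$

For diagonal $m$ this gives the 't Hooft vertex [4],

$$
\langle1\rangle_0=\prod_qM_q,\qquad M_q=m_q-(\bar\chi_qw)(w^\dagger\psi_q).
\tag{2.8}
$$

A vertex $\bar\psi m\chi$ made of non-zero modes cannot be contracted with a probe. It contributes to the leading terms only by joining a left-handed to a right-handed current.

We denote by $\pi_{\mu\nu}$ the subtracted result at fixed size and orientation, integrated over $z$. It must be averaged over the colour orientation of $w$ and integrated with $d\rho\,d(\rho)$. Here $d(\rho)\propto\Lambda^b\rho^{b+n_f-5}$, up to logarithms, is the instanton density with the quark masses removed. The anti-instanton adds the parity conjugate.

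## 3. The current insertions

With $t=p\rho$, the result will involve three functions:

$$
f=tK_1(t),\qquad f_2=\tfrac12t^2K_2(t),\qquad k=t^3\int_t^\infty\frac{du}{u^4}f^2(u).
\tag{3.1}
$$

The Fourier transform of $1/(4\pi^2h_x)$ is $f/p^2$. We also need the integrals

$$
\Phi=\tfrac12\int d^4z\Big(\frac1{h_x}-\frac1{h_y}\Big)^2,\qquad I=\int\frac{d^4z}{h_xh_y^2},\qquad H=\int\frac{d^4z}{h_x^2h_y^2}.
$$

A Feynman parameter gives $\Phi=\pi^2\int_0^1du\log[1+u(1-u)\Delta^2/\rho^2]$ and $I=\frac{\pi^2}2\int_0^1du/[\rho^2+u(1-u)\Delta^2]$. With a prime for $d/d\Delta^2$, one has

$$
H=-2I',\qquad 2\rho^2I=\pi^2-\Delta^2\Phi',\qquad \Phi=(\Delta^2+4\rho^2)I-2\pi^2 .
\tag{3.2}
$$

Define $\hat\Phi=(\Phi-\pi^2\log\Delta^2)/(16\pi^4)$. Then $\hat\Phi'=-\rho^2I/(8\pi^4\Delta^2)$. By the convolution theorem, the Fourier transform of $\hat\Phi$ is $(1-f^2)/p^4$ for $p\ne0$.

There are five kinds of contribution.

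**A current with no contraction.** We have $\phi^\dagger\sigma_\mu\chi_0=\sigma_\mu\bar x\,w/(2\pi^2h_x^2)$. Introduce

$$
\Sigma_\mu=\sigma_\mu\bar p-p_\mu,\qquad Z_\mu[A]=\bar\chi A\Sigma_\mu w\,a,\qquad\bar Z_\mu[A]=-\bar aA\,w^\dagger\Sigma_\mu\psi .
$$

The right- and left-handed parts of $J_\mu$ have the Fourier transforms

$$
\frac{if}{p^2}\left(Z_\mu[A_R]+p_\mu\,\bar\xi A_Ra\right),\qquad \frac{if}{p^2}\left(\bar Z_\mu[A_L]-p_\mu\,\bar aA_L\zeta\right).
\tag{3.3}
$$

The current $J'_\nu$ carries the opposite momentum, which changes $i$ into $-i$.

**A current contracted with itself.** With gauge-invariant point splitting, $-\mathrm{Tr}\,\sigma_\mu S(x,x)=\rho^2x_\mu/(\pi^2h_x^3)$, and the left-handed current has the opposite sign [7]. The divergence of this expression is the topological density minus $\chi_0^\dagger\chi_0$, as the anomaly requires. The Fourier transform of the two terms is

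$$
\frac{ip_\mu}{p^2}(f_2-f)\,\mathrm{tr}(A_R-A_L).
\tag{3.4}
$$

**One massless propagator between the currents.** Eq. (2.4) and the identity $\bar\sigma_\lambda X\sigma_\lambda=2\,\mathrm{tr}X$ give

$$
\phi^\dagger(x)\sigma_\mu S(x,y)\sigma_\nu\chi_0(y)=\frac{\sigma_\mu}{4\pi^4h_y^2}\left[\frac{\bar\Delta\sigma_\nu\bar y}{\Delta^4}+\frac{\rho^2\bar\Delta\sigma_\nu\bar\Delta}{h_x\Delta^4}+\frac{2\rho^2\Delta_\nu\bar x}{h_x^2\Delta^2}\right]w .
\tag{3.5}
$$

The first term is odd in $y$. Its $z$ integral is at most a surface term, which is a pure power of $\Delta$ and is subtracted. The other two terms integrate to

$$
-\frac{\rho^2}{4\pi^4}\,\sigma_\mu\,\partial_\nu\Big(\frac{\bar\Delta\,I}{\Delta^2}\Big)w=\sigma_\mu\bar\sigma_\alpha\,\partial_\alpha\partial_\nu\hat\Phi\;w .
$$

The Fourier transform is $\sigma_\mu\bar p\,p_\nu(f^2-1)w/p^4$. We subtract the power and add the crossed term. Two right-handed currents then give

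$$
\frac{f^2}{p^4}\Big[p_\nu\big(Z_\mu[AB]+p_\mu\bar\xi ABa\big)+p_\mu\big(Z_\nu[BA]+p_\nu\bar\xi BAa\big)\Big].
\tag{3.6}
$$

Two left-handed currents give the conjugate expression,

$$
\frac{f^2}{p^4}\Big[p_\mu\big(p_\nu\bar aAB\zeta-\bar Z_\nu[AB]\big)+p_\nu\big(p_\mu\bar aBA\zeta-\bar Z_\mu[BA]\big)\Big].
\tag{3.7}
$$

**One mass insertion between the currents.** The antisymmetric part of $\bar xy$ drops out in the $z$ integral, and $\rho^2+x\cdot y=(h_x+h_y-\Delta^2)/2$. Hence

$$
\int d^4z\,\chi_0^\dagger(x)\bar\sigma_\mu\sigma_\nu G(x,y)\chi_0(y)=\delta_{\mu\nu}\frac{\rho^2(\Delta^2I)'}{2\pi^4\Delta^2}=-\delta_{\mu\nu}\,\partial^2\hat\Phi .
\tag{3.8}
$$

The Fourier transform is $\delta_{\mu\nu}(1-f^2)/p^2$. The contribution to $\pi_{\mu\nu}$ is therefore

$$
-\frac{f^2}{p^2}\,\delta_{\mu\nu}\;\bar a\,(A_LmB_R+B_LmA_R)\,a .
\tag{3.9}
$$

**The loop.** In $-\mathrm{Tr}[\sigma_\mu S(x,y)\sigma_\nu S(y,x)]$ we use $(\rho^2+\bar xy)(\rho^2+\bar yx)=h_xh_y-\rho^2\Delta^2$. After removing the free loop and the terms that integrate to zero, we are left with

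$$
\frac{\rho^2}{4\pi^4h_x^2h_y^2}\left\{\frac{2\Delta_\mu\Delta_\nu-\delta_{\mu\nu}\Delta^2}{\Delta^6}\Big[(h_x-h_y)^2-\Delta^2(h_x+h_y)\Big]+\frac{4\rho^2\Delta_\mu\Delta_\nu}{\Delta^4}\right\}.
$$

By eq. (3.2), the $z$ integral is $2(\delta_{\mu\nu}W+\Delta_\mu\Delta_\nu W')$, where $W=\rho^2\Phi'/(2\pi^4\Delta^2)$. This differs from $\delta_{\mu\nu}W$ by a double gradient, so its transverse part is the Fourier transform $\tilde W$.

Eq. (3.2) also gives $5W+2\Delta^2W'=-\partial^2\hat\Phi$. In momentum space this reads

$$
(3-t\,\partial_t)(p^2\tilde W)=1-f^2 .
$$

Since $\tilde W$ vanishes at large $p$, the solution is $p^2\tilde W=\frac13-k$. The trace of the loop is $3W-\partial^2\hat\Phi$, so its longitudinal part is $(1-f^2)/p^2$. After subtraction, the two chiralities give

$$
-\frac1{p^2}\left(kP^T_{\mu\nu}+f^2P^L_{\mu\nu}\right)\mathrm{tr}(A_LB_L+A_RB_R).
\tag{3.10}
$$

**The sum.** Let $\delta_B$ be the derivation that sends $a$ to $Ba$, and $\bar\delta_A$ the one that sends $\bar a$ to $\bar aA$. Integration by parts in eq. (2.7) gives

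$$
\begin{aligned}
\langle\Omega\,\bar\xi Ba\rangle_0&=\langle\Omega\,(\mathrm{tr}B+\bar amBa)-\delta_B\Omega\rangle_0,\\
\langle\Omega\,\bar aA\zeta\rangle_0&=\langle\Omega\,(\mathrm{tr}A+\bar aAma)-\bar\delta_A\Omega\rangle_0 .
\end{aligned}
\tag{3.11}
$$

We apply these identities to the products of two factors (3.3).

For two right-handed currents, first eliminate $\bar\xi Ba$. The $\delta_B$ term cancels the first half of eq. (3.6). Next eliminate $\bar\xi Aa$. The $\delta_A$ term combines with the second half of eq. (3.6) into
$$
\frac{f^2p_\mu p_\nu}{p^4}\left(\bar\xi BAa-\bar amBAa\right).
$$
By eq. (3.11) the bracket equals $\mathrm{tr}AB$, so this cancels the longitudinal part of eq. (3.10).

Two left-handed currents work in the same way with eq. (3.7). For opposite chiralities, the derivation term turns $\delta_{\mu\nu}$ into $P^T_{\mu\nu}$ in eq. (3.9). Finally, eq. (3.4) replaces $f$ by $f_2$ in front of each trace. We obtain

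$$
\boxed{\;\pi_{\mu\nu}=\Big\langle\frac{\mathcal J_\mu[A]\,\mathcal J_\nu[B]}{p^4}-\frac{P^T_{\mu\nu}}{p^2}\Big[k\,\mathrm{tr}(A_LB_L+A_RB_R)+f^2\,\bar a(A_LmB_R+B_LmA_R)a\Big]\Big\rangle_0\;}
\tag{3.12}
$$

where

$$
\begin{aligned}
\mathcal J_\mu[A]&=f\left(Z_\mu[A_R]+\bar Z_\mu[A_L]\right)+p_\mu\mathcal D[A],\\
\mathcal D[A]&=f\,\bar a(mA_R-A_Lm)a+f_2\,\mathrm{tr}(A_R-A_L).
\end{aligned}
\tag{3.13}
$$

Since $p_\mu\Sigma_\mu=0$, the divergence of a current is given by $\mathcal D$ alone. Its two terms are the mass term and the anomaly; $f_2$ is the Fourier transform of the topological density. Thus the Ward identities hold. For $m=0$ and flavour-changing currents, eq. (3.12) gives the five structures of eq. (16) of ref. [5], with the same relative weights.

Only Lorentz scalars have vacuum expectation values. Terms linear in $\Sigma_\mu$ then drop out, and $\Sigma_\mu\otimes\Sigma_\nu\to-\frac13p^2P^T_{\mu\nu}\,\tau^a\otimes\tau^a$. With $\vec Z[A]=\bar\chi A_R\vec\tau w\,a-\bar aA_Lw^\dagger\vec\tau\psi$, we find

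$$
\begin{aligned}
p^2\pi_T&=-\Big\langle k\,\mathrm{tr}(A_LB_L+A_RB_R)+f^2\bar a(A_LmB_R+B_LmA_R)a+\tfrac13f^2\,\vec Z[A]\cdot\vec Z[B]\Big\rangle_0,\\
p^2\pi_L&=\langle\mathcal D[A]\,\mathcal D[B]\rangle_0 .
\end{aligned}
\tag{3.14}
$$

## 4. The multi-quark operators and their evolution

Consider the $\bar ud$ current and its conjugate, with real diagonal masses. Let $i_p=1$ for vector currents and $i_p=-1$ for axial currents. The Grassmann integral in eq. (3.14) gives

$$
\begin{aligned}
p^2\pi_T&=\Big\{-2kM_uM_d+\tfrac13f^2\Theta+i_pf^2\sum_{q=u,d}\big(m_q-\tfrac13\mathcal T_q\big)M_q\Big\}\prod_{q\ne u,d}M_q,\\
p^2\pi_L&=i_pf^2(m_u-i_pm_d)^2\prod_{q\ne u,d}M_q ,
\end{aligned}
\tag{4.1}
$$

where

$$
\begin{aligned}
\mathcal T_q&=-(\bar\chi_q\vec\tau w)\cdot(w^\dagger\vec\tau\psi_q),\\
\Theta&=(\bar\chi_u\vec\tau w)(w^\dagger\psi_u)\cdot(\bar\chi_d\vec\tau w)(w^\dagger\psi_d)+(\bar\chi_uw)(w^\dagger\vec\tau\psi_u)\cdot(\bar\chi_dw)(w^\dagger\vec\tau\psi_d).
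\end{aligned}
$$

From now on we neglect $m_u$ and $m_d$ in the terms with four or more quark fields.

### Orientation average

For a matrix $K$ acting on $n$ copies of colour-spin space, let

$$
O[K]=(\bar\chi_1\otimes\cdots\otimes\bar\chi_n)\,K\,(\psi_1\otimes\cdots\otimes\psi_n),
$$

with the fields ordered so that $O[1]=\prod_i\bar\chi_i\psi_i$. Put $e_0=w/|w|$ and $e_a=\tau^ae_0$, where $|w|^2=8\pi^2\rho^2$.

A spin rotation of $e_0$ is equivalent to a colour rotation. Every averaged $K$ therefore commutes with both groups. By Schur's lemma, the average of a normalized state built from these vectors, summed over $a$ where needed, is $\sum_\alpha\omega_\alpha\mathcal P_\alpha/D_\alpha$. Here $\mathcal P_\alpha$ projects on a (colour, spin) multiplet of dimension $D_\alpha$, and $\omega_\alpha$ is the probability of that multiplet in the state.

*Terms without $i_p$.* The state is $e_0^{\otimes n}$, which is totally symmetric. Its multiplets are labelled by the total spin $j$. The weight $\omega_j$ is the probability of spin $j$ for $n$ unpolarized spins.

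The term $\Theta$ multiplies $K$ by $\vec\tau_1\cdot\vec\tau_2$, once on each side. In a flavour-symmetric vacuum this factor can be replaced by its average over pairs,

$$
\theta_j=\frac{4j(j+1)-3n}{n(n-1)} .
\tag{4.2}
$$

For $n=2$ the replacement is an identity. For $n=3$ the remainder is a flavour octet, whose expectation value is of higher order in the masses.

*Terms with $i_p$.* Two flavours are equal, so the first two slots are antisymmetrized. This gives one half of the projector on

$$
\Psi=2^{-1/2}(e_a\otimes e_0-e_0\otimes e_a)\otimes e_0^{\otimes(n-2)} .
$$

Exchanging spin with the $SU(2)$ colour changes $\Psi$ at most by a sign. For $n=2$ the two multiplets therefore have equal weights.

For $n=3$ the state has mixed symmetry, and for $N=3$ it lies in a **70** of $SU(6)$. It involves only two colours, so it has no colour singlet. The exchange gives $\omega_{8,3/2}=\omega_{10,1/2}$. In $\Psi$ we have $\langle\vec\tau_1\cdot\vec\tau_2\rangle=-1$, while the third spin is unpolarized. The sum $\sum_{i<j}\vec\tau_i\cdot\vec\tau_j$ equals $3$ for spin $3/2$ and $-3$ for spin $1/2$. Hence $\omega_{8,3/2}=1/3$.

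Table 1 lists the results for $N=3$.

| Operators | $n$ | Multiplets | $D_\alpha$ | $\omega_\alpha$ | $\theta_\alpha$ |
|---|---|---|---|---|---|
| $Q$ | 2 | $(\bar3,0),(6,1)$ | $3,18$ | $\frac14,\frac34$ | $-3,1$ |
| $Q$ | 3 | $(8,\frac12),(10,\frac32)$ | $16,40$ | $\frac12,\frac12$ | $-1,1$ |
| $Q'$ | 2 | $(\bar3,1),(6,0)$ | $9,6$ | $\frac12,\frac12$ | |
| $Q'$ | 3 | $(1,\frac12),(8,\frac12),(8,\frac32),(10,\frac12)$ | $2,16,32,20$ | $0,\frac13,\frac13,\frac13$ | |

*Table 1: Colour-spin content of the operators.*

We normalize the operators as

$$
Q_\alpha=\frac{(4N)^n}{2D_\alpha}\big(O_{ud\ldots}[\mathcal P_\alpha]+\text{p.c.}\big),\qquad
Q'_\alpha=\frac{(4N)^n}{8D_\alpha}\big(O_{uu\ldots}[\mathcal P_\alpha]+O_{dd\ldots}[\mathcal P_\alpha]+\text{p.c.}\big).
\tag{4.3}
$$

The subscripts give the flavours, the third being $s$, and p.c. is the parity conjugate. Factorization would give every one of these operators the value $\langle\bar qq\rangle^n$.

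For $n_f=3$ and $n=2,3$, the instanton and anti-instanton together give

$$
p^2\pi_T^{(n)}=-4\,m_s^{3-n}\Big(-\frac{2\pi^2\rho^2}{N}\Big)^n\Big[\sum_\alpha\omega_\alpha\big(k-\tfrac13\theta_\alpha f^2\big)Q_\alpha+i_pf^2\sum_\alpha\omega_\alpha Q'_\alpha\Big].
\tag{4.4}
$$

The operators and the mass are normalized at $\mu=1/\rho$.

### Anomalous dimensions

Write $dO/d\log\mu=-(\alpha_s/4\pi)\gamma O$. All $2n$ fields have the same chirality. A penguin contraction thus needs a mass, and does not affect the leading terms.

At one loop $\gamma$ is a sum over pairs of fields. For a colour singlet the self-energies can also be written as such a sum. Lorentz invariance then restricts each pair term to $\mathbf T_i\cdot\mathbf T_j\,(c_1+c_2\,\vec\tau_i\cdot\vec\tau_j)$, where $\mathbf T_i$ are the colour generators. The scalar and tensor densities have $\gamma=-6C_F$ and $\gamma=2C_F$, which fixes $c_1$ and $c_2$:

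$$
\gamma=-2\sum_{i<j}(\mathbf T_i\cdot\mathbf T_j)(\vec\tau_i\cdot\vec\tau_j).
\tag{4.5}
$$

This structure is familiar from baryon operators [9]. We evaluate it with colour-spin Casimir operators, as is done in multiquark spectroscopy [10].

Let $\mathcal G^{ab}=\sum_{i=1}^nT^a_i\tau_i^b$. On a field $\bar\chi$, the colour and spin generators both change sign. Therefore

$$
\gamma K=6nC_FK-\{\mathcal G,\{\mathcal G,K\}\}=6nC_FK-2(\mathcal G^2K+K\mathcal G^2)+[\mathcal G,[\mathcal G,K]].
$$

The matrices $\mathcal G^{ab}/\sqrt2$ complete the colour and spin generators to those of $SU(2N)$. Since $K$ commutes with colour and spin, the last term is $2\mathcal CK$, where $\mathcal C$ is the $SU(2N)$ Casimir acting by commutators.

In terms of the colour and spin exchanges $E^c_{ij}$ and $E^s_{ij}$,
$$
\mathcal G^2=3nC_F+\sum_{i<j}\Big(E^c_{ij}-\frac1N\Big)(2E^s_{ij}-1).
$$
Let $\kappa_c$, $\kappa_s$ and $\kappa$ be the values of $\sum E^c_{ij}$, $\sum E^s_{ij}$ and $\sum E^c_{ij}E^s_{ij}$ on the multiplet $\alpha$. Each is the sum of the contents of the corresponding Young diagram. For any $N$ and $n$ we find

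$$
\gamma\,\mathcal P_\alpha=(\lambda_\alpha+2\mathcal C)\,\mathcal P_\alpha,\qquad
\lambda_\alpha=-6nC_F-8\kappa+4\kappa_c+\frac{8\kappa_s-2n(n-1)}N .
\tag{4.6}
$$

If $\sum_\alpha v_\alpha\mathcal P_\alpha$ are orthogonal eigenvectors of $\mathcal C$ with eigenvalues $c_v$, then in the basis (4.3)

$$
\gamma_{\alpha\beta}=\lambda_\alpha\delta_{\alpha\beta}+2\sum_vc_v\frac{v_\alpha v_\beta D_\beta}{\sum_\epsilon v_\epsilon^2D_\epsilon}.
\tag{4.7}
$$

Now set $N=3$. The identity has $c_v=0$. The operators $\sum(E^s_{ij}\pm E^c_{ij})$ act on symmetric and antisymmetric pairs respectively. The adjoint representation contains no colour-spin singlet, so their traceless parts lie in the **405** and the **189**, with $c_v=14$ and $10$. This settles the three $2\times2$ cases.

For the **70**, these two eigenvectors are $(-12,-5,2,2)$ and $(4,-1,4,-6)$. The remaining orthogonal vector is $(20,-5,0,2)$. The other small representations in $\mathbf{70}\otimes\overline{\mathbf{70}}$, namely $\mathbf{35}$, $\mathbf{280}$ and $\overline{\mathbf{280}}$, contain no singlet. This vector therefore lies in the **3675**, with $c_v=18$.

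In the order of table 1, eq. (4.7) gives

$$
\gamma_2=\begin{pmatrix}-8&-24\\-4&-\frac{44}3\end{pmatrix},\qquad
\gamma_2'=\begin{pmatrix}-\frac83&-8\\-12&4\end{pmatrix},
$$

$$
\gamma_3=\begin{pmatrix}-32&-20\\-8&-24\end{pmatrix},\qquad
\gamma_3'=\begin{pmatrix}-8&-16&-16&0\\-2&-4&-12&-10\\-1&-6&-8&-5\\0&-8&-8&0\end{pmatrix}.
\tag{4.8}
$$

The four-quark eigenvalues are $\frac23(-17\pm\sqrt{241})$ and $\frac23(1\pm\sqrt{241})$. They agree with the known matrices, eqs. (2.18) and (3.8) of ref. [11].

The eigenvalues of $\gamma_3$ are $-28\pm4\sqrt{11}$. The characteristic polynomial of $\gamma_3'$ is

$$
(x-8)(x^3+28x^2+112x-160).
\tag{4.9}
$$

The eigenvector for $x=8$ is $(1,-1,0,1)$. It is orthogonal to the weights $\omega_\alpha$, so only the roots of the cubic appear in the correlator.

An anti-instanton also mixes the six-quark operators with the unit operator [5]. That effect produces a term of order $\Lambda^{2b}$ which does not depend on the condensates. It belongs to the instanton–anti-instanton contribution [12], which we do not compute.

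## 5. Final results

For $N=n_f=3$ the density is $d(\rho)=d_0\Lambda^9\rho^7[\log(1/\rho^2\Lambda^2)]^{22/9}$. In the notation of ref. [6], $d_0=2^{-4/3}H_0$. At leading logarithmic accuracy we set $\rho=1/p$ in the logarithms. The size integrals are then

$$
\mathcal M(s)=\int_0^\infty dt\,t^{s-1}f^2=\frac{\sqrt\pi}4\,\frac{\Gamma(\frac s2+2)\Gamma(\frac s2+1)\Gamma(\frac s2)}{\Gamma(\frac{s+3}2)},\qquad
\int_0^\infty dt\,t^{s-1}k=\frac{\mathcal M(s)}{s+3},
\tag{5.1}
$$

with $s=b+n_f-4+2n=8+2n$.

### Flavour-changing currents

Let $L=\log(p^2/\Lambda^2)$, and write $\Pi_T=-\frac{p^2}{4\pi^2}\left(L+\sum_nF_n\right)$, where $L$ is the Born term. The four- and six-quark corrections are

$$
F_n=C_n\left[\frac{X_n}{11+2n}+i_pY_n\right],\qquad
C_n=16\pi^2d_0\Big(-\frac{2\pi^2}3\Big)^n\mathcal M(8+2n)\,\frac{\Lambda^9m_s^{3-n}}{p^{12+2n}}\,L^{22/9},
\tag{5.2}
$$

where

$$
\begin{aligned}
X_2&=\langle4Q_{\bar3,0}-3Q_{6,1}\rangle,& Y_2&=\tfrac12\langle Q'_{\bar3,1}+Q'_{6,0}\rangle,\\
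X_3&=\tfrac13\langle10Q_{8,1/2}-7Q_{10,3/2}\rangle,& Y_3&=\tfrac13\langle Q'_{8,1/2}+Q'_{8,3/2}+Q'_{10,1/2}\rangle .
\end{aligned}
\tag{5.3}
$$

The $X_n$ govern $V+A$ and the $Y_n$ govern $V-A$. All quantities are normalized at $\mu=p$. They are related to any other scale by

$$
Q(p)=(L/L_0)^{-\gamma/18}\,Q(\mu_0),\qquad m_s(p)=(L/L_0)^{-4/9}m_s(\mu_0),\qquad L_0=\log(\mu_0^2/\Lambda^2).
\tag{5.4}
$$

Each correction is thus a sum of powers $L^E$, which are listed in table 2.

| Term | Exponents $E$ | Refs. [5,6] |
|---|---|---|
| four-quark, $V+A$ | $2+(17\pm\sqrt{241})/27=3.205,\ 2.055$ | $26/9$ |
| four-quark, $V-A$ | $2+(-1\pm\sqrt{241})/27=2.538,\ 1.388$ | $26/9$ |
| six-quark, $V+A$ | $4\pm2\sqrt{11}/9=4.737,\ 3.263$ | $34/9$ |
| six-quark, $V-A$ | $22/9-x/18=3.710,\ 2.796,\ 2.383$ | $34/9$ |

*Table 2: Powers of the logarithm. In the last row $x$ is a root of the cubic in eq. (4.9).*

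The largest exponent lies outside the range $28/9\le E\le40/9$ explored in ref. [5].

### Singlet axial current

Take $A_R=B_R=1$ and $A_L=B_L=-1$. Let $\mathcal V_n$ be the part of the averaged vertex (2.8) that has $n$ quark pairs and $r=n_f-n$ masses.

An insertion of $\vec Z$ now acts on $\bar\chi$ and $\psi$ as twice the generator of spin rotations, which annihilates $\mathcal V_n$. The double insertion $\vec Z\cdot\vec Z$ is the square of this operator minus 3 for each field. It therefore gives $-6n$. Similarly, $\bar ama$ gives $-r$ and $(\bar ama)^2$ gives $r(r-1)$. Eq. (3.14) becomes, for any $N$ and $n_f$,

$$
\begin{aligned}
p^2\pi_T&=2\sum_n\left[(n-r)f^2-n_fk\right]\mathcal V_n,\\
p^2\pi_L&=4\sum_n\left[n_f^2f_2^2-2n_fr\,ff_2+r(r-1)f^2\right]\mathcal V_n .
\end{aligned}
\tag{5.5}
$$

This correlator involves only the 't Hooft vertex itself. For $n=2,3$ the vertex is proportional to $\sum_\alpha\omega_\alpha Q_\alpha$, and evolves with $\gamma_2$ or $\gamma_3$. In the size integral, $ff_2$ gives $(s+4)\mathcal M/4$, and $f_2^2$ gives $(s+2)(s+4)(s+6)\mathcal M/[16(s+3)]$.

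### Comparison with earlier results

For $n\le1$ the orientation average replaces $M_q$ by $m_q-\frac23\pi^2\rho^2\bar qq$, and $\mathcal T_q$ by $3(M_q-m_q)$. Eq. (4.1) then reproduces the unit-operator term of ref. [3] and the two-quark coefficients of ref. [6]. The function $A(M)$ of ref. [6] is $16\pi^4\mathcal M(M+3)$. Setting $X_3=Y_3=\langle\bar qq\rangle^3$ reproduces the Euclidean six-quark term of that paper.

We differ from ref. [6] in two signs.

First, its Euclidean four-quark term has the right magnitude but the opposite sign. The sign is fixed by the requirement that the factorized four- and six-quark terms combine into $m_s-\frac23\pi^2\rho^2\langle\bar ss\rangle$.

Second, in its Minkowski formula the Born and unit-operator terms have an overall minus sign relative to the continuation of the Euclidean expressions in ref. [3]. The three condensate terms do not have this sign.

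The two changes compensate in the four-quark term. The two- and six-quark terms of that Minkowski formula must be reversed.

## 6. Phenomenological results

### The τ hadronic width

Neglecting $m_u$ and $m_d$, the non-strange width is proportional to [13]

$$
\oint_{|z|=1}dz\,(1-z)^2(1+2z)\Big(L+\sum_nF_n\Big),\qquad z=-p^2/m_\tau^2=e^{i\varphi},\quad 0<\varphi<2\pi .
$$

On the contour $L=L(m_\tau)+i(\varphi-\pi)$. The term $F_n$ contains the power $z^{-\ell}$ with $\ell=n+6$, and this power alone integrates to zero. We expand to first order in the phase and use $\oint dz\,z^j\,i(\varphi-\pi)=2\pi i/(j+1)$. The relative correction to the width is

$$
\delta^{(n)}=\frac{12\,(-1)^{\ell+1}}{(\ell-1)(\ell-3)(\ell-4)}\,\frac{\partial F_n}{\partial L}\bigg|_{p=m_\tau}.
\tag{6.1}
$$

The derivative acts on all the logarithms, including those in eq. (5.4). The terms with $i_p$ cancel in the total width, and eq. (4.8) gives

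$$
\delta^{(2)}=-\frac{C_2}{175L}\,\frac{\langle82Q_{\bar3,0}-28Q_{6,1}\rangle}9,\qquad
\delta^{(3)}=\frac{C_3}{340L}\,\frac{\langle352Q_{8,1/2}-138Q_{10,3/2}\rangle}{27}.
\tag{6.2}
$$

Suppose that factorization is exact at $\mu=m_\tau$. In units of $\langle\bar qq\rangle^n$, the last factors are then $6$ and $214/27$. The earlier calculations have $26/9$ and $34/9$ in their place. The leading logarithmic corrections are therefore multiplied by

$$
\frac{27}{13}\quad\text{(four quarks)},\qquad\frac{107}{51}\quad\text{(six quarks)}.
\tag{6.3}
$$

The corresponding factors for $V-A$ are $34/39$ and $49/51$.

Under the same assumption $\delta^{(3)}$ is positive, as in ref. [5]. The second sign discussed in section 5 accounts for the disagreement reported in ref. [6].

### The cancellation in $V+A$

With factorization, the six-quark term in $V+A$ is 17 times smaller than in $V-A$. Ref. [5] pointed out that this cancellation depends on factorization. We can now quantify its instability. If factorization holds at $\mu_0$, and $\eta=\alpha_s(\mu_0)/\alpha_s(p)$, then diagonalizing $\gamma_3$ gives

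$$
\frac{X_3}{\langle\bar qq\rangle^3}\bigg|_{\mu=p}=\sum_\pm\Big(\frac12\pm\frac{53}{6\sqrt{11}}\Big)\,\eta^{2(1\pm\sqrt{11})/9}.
\tag{6.4}
$$

This ratio is $4.6$ at $\eta=2$, and it changes sign at $\eta=0.77$.

The instability persists at large $N$. For $n=n_f$ and any $N$, the $V+A$ combination is $X=\sum_j\omega_j[1-\frac13(s+3)\theta_j]\langle Q_j\rangle$, with $s+3=b+3n_f-1$. In the symmetric sector $\kappa=n(n-1)/2$ and $\kappa_c=\kappa_s=\kappa(1+\theta_j)/2$. Hence

$$
\lambda_j=-6nC_F-6\kappa+2\kappa(1+2/N)\,\theta_j .
$$

The Casimir term in eq. (4.7) vanishes on factorized values. For unpolarized spins, $\sum\omega_j\theta_j=0$ and $\sum\omega_j\theta_j^2=3/\kappa$. It follows that

$$
\frac{d}{d\log\eta}\,\frac{X}{\langle\bar qq\rangle^{n_f}}\bigg|_{\eta=1}=\frac{\frac32n_f(n_f-1)+(b+3n_f-1)(1+2/N)}{b}\;\xrightarrow[N\to\infty]{}\;1 .
\tag{6.5}
$$

The violation of factorization is of order $1/N$, but its coefficient is larger by a factor of order $b$. The large-$N$ limit therefore does not justify the factorized $V+A$ result.

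### The four-quark term in $V-A$

For $m_u=m_d=0$, each operator in $Y_2$ belongs to a $(3,3)$ multiplet of $SU(2)_L\times SU(2)_R$. At zero momentum such a multiplet is represented by one constant times a fixed function of the pion field. The same holds for its factorized approximation. The ratio of the exact to the factorized value is thus the same in the vacuum and in the $\pi^-\to\pi^+$ matrix element. Soft-pion relations of this kind have been used for other four-quark condensates [14].

For the operator $O[1]$ and the colour-crossed operator $O[E^c]$, these ratios are the bag parameters $B_2$ and $B_3$. Decomposing both operators into projectors gives

$$
\langle9Q'_{\bar3,1}+6Q'_{6,0}\rangle=15B_2\langle\bar qq\rangle^2,\qquad
\langle9Q'_{\bar3,1}-6Q'_{6,0}\rangle=3B_3\langle\bar qq\rangle^2 .
$$

Therefore

$$
Y_2=\frac{25B_2-B_3}{24}\,\langle\bar qq\rangle^2 .
\tag{6.6}
$$

This relation is exact in the chiral limit.

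For an estimate we use the kaon-mixing parameters. They equal the pion ones in the $SU(3)$ limit, with corrections expected at the 30% level [15]. The $N_f=2+1$ lattice averages at 3 GeV are $B_2=0.488(15)$ and $B_3=0.757(27)$ [16]. They give $Y_2\simeq0.48\,\langle\bar qq\rangle^2$. Evolution with $\gamma_2'$ raises the ratio to about $0.6$ at the scale where the coupling has doubled. Factorization thus overestimates this term by roughly a factor of two.

The instantons that matter at the τ mass have $\rho\simeq(4\text{–}5)/m_\tau$ [5]. Subleading logarithms and operators with gluon fields are then important. Eqs. (6.2)–(6.4) are leading logarithmic results, and should not be read as precise predictions for the width. Eq. (4.4) holds at fixed $\rho$, so the logarithms can instead be kept inside the size integral, as in ref. [5], for each eigenoperator in turn.

## 7. Conclusions

Eq. (3.12) gives all the leading one-instanton terms in the OPE of two vector or axial currents, at fixed instanton size and without factorization. It contains the results of refs. [3,5,6] as special cases, up to the signs noted in section 5. It extends them to unfactorized terms with masses and to all flavour structures, including the anomalous axial current.

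Eqs. (4.6)–(4.8) give the evolution of the operators. They replace the exponents $26/9$ and $34/9$ by those of table 2, and make the result consistent with the one-loop renormalization group. At leading logarithmic order the multi-quark corrections to the τ width double, even when factorization is granted at the τ mass. The small factorized value in $V+A$ is unstable under a change of scale, also at large $N$.

One of the four condensates in eq. (5.3) is fixed by lattice matrix elements. The other three, $X_2$, $X_3$ and $Y_3$, are well-defined quantities that remain to be determined.
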